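\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sha}{\mathrm{III}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Automorphism groups in small degree]{Automorphism groups in small degree over Hilbertian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, over any Hilbertian field, every non-trivial finite group $G$ is the automorphism group of infinitely many extensions of degree $m|G|$, for every $m$ beyond an explicit bound. In positive characteristic, the degree can be taken at most $16|G|(\log_2|G|)^2$, which is optimal up to the logarithmic factor. Over number fields, it can be taken at most $|G|^{2+o(1)}$.
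\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the following question: {\it given a Hilbertian field $k$ and a finite group $G$, what are the degrees of the extensions $L/k$ with automorphism group $G$?} Such a degree is a multiple of $|G|$. It equals $|G|$ exactly when $L/k$ is Galois, so the least possible degree measures how close one comes to solving the Inverse Galois Problem.

The existence of $L/k$ is due to E. Fried and Koll\'ar \cite{FK78} and M. Fried \cite{Fri80} for $k=\Qq$, to Takahashi \cite{Tak80} for global fields, and to Legrand and Paran \cite{LP18} for all Hilbertian fields. Later work treats embedding problems \cite{FLP19}, regular extensions and other base fields \cite{DL21,Bra23}, and ramification \cite{Ent24}. The extensions of \cite{LP18} have degree $3\cdot n!$, where $G$ embeds into $S_n$. For $G={\rm PSL}_2(q)$, for instance, this is at least exponential in $|G|^{1/3}$.

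Krithika and Vanchinathan \cite{KV25} call $[L:k]/|G|$ the {\it inflation index} and ask which values it takes. Over number fields, they prove that if $m$ occurs, then so does $jm$ for every $j\geq 4$. There is also a folklore bound. By the Riemann existence theorem, a group $G$ with $d$ generators is a Galois group over a number field of degree at most $|G|^d$. This is not polynomial in $|G|$, as $d$ may be of the order of $\log|G|$.

Let $I(k,G)$ be the set of integers $m\geq1$ such that $k$ has infinitely many separable extensions of degree $m|G|$ with automorphism group isomorphic to $G$. The construction of \cite{LP18} shows that $I(k,G)$ is not empty. We prove the following:

\begin{theorem}\label{thm}
Let $k$ be a Hilbertian field, $G$ a non-trivial finite group, and $d$ the minimal number of generators of $G$.

\smallskip\noindent
{\rm (1)} The set $I(k,G)$ contains every integer $m\geq (d+3)^2|G|^{2d}$.

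\smallskip\noindent
{\rm (2)} If $k$ has characteristic $p>0$, then $I(k,G)$ contains every even integer $m\geq 14\,d\log_p|G|$. In particular, $G$ is the automorphism group of infinitely many separable extensions of $k$ of degree at most
$$16\,|G|\,(\log_2|G|)^2.$$

\noindent
{\rm (3)} If $k$ has characteristic $0$ and $k\cap\overline{\Qq}$ is a number field, then $I(k,G)$ contains an integer
$$m\leq 3\,|G|\prod_S|\Out(S)|^2,$$
where $S$ runs over the isomorphism classes of non-abelian composition factors of $G$. In particular, for every $\varepsilon>0$, the group $G$ is the automorphism group of infinitely many extensions of $k$ of degree at most $c(\varepsilon)|G|^{2+\varepsilon}$, where $c(\varepsilon)$ depends only on $\varepsilon$.
\end{theorem}

In (2), the prime $p$ may divide $|G|$, and the exponent of $|G|$ is best possible. Parts (2) and (3) together give a polynomial bound over every infinite finitely generated field. We do not obtain a polynomial bound for the remaining Hilbertian fields of characteristic $0$, except when $d$ is bounded, and we do not reach the value $m=1$ predicted by the Inverse Galois Problem. Only (3) uses the classification of finite simple groups.

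For (1) and (2), we deform a split cover of a degenerate curve, in the spirit of Harbater \cite{Har87}. Finding covers over large finite fields by counting points on a parameter space is an idea of Fried and V\"olklein \cite{FV91}. We work with \'etale covers of hyperelliptic curves, which need no roots of unity. The main point is a bound for the genus and the boundary of the parameter curve that holds in every characteristic. For (3), we go down a chief series of $G$, using Poitou--Tate duality for the abelian factors and a variant of Matzat's GAR method \cite[Chapter IV]{MM99} for the others.

\medskip\noindent
{\it Notation.} From now on, $k$, $G$, and $d$ are as in Theorem \ref{thm}, and $T$ is an indeterminate. Algebraic extensions of $k$ are taken in a fixed algebraic closure $\overline{k}$. A finite group is {\it regular over} a field $K$ if it is the group of a Galois extension $E/K(T)$ with $E/K$ regular. Our reference for Hilbertian fields is \cite{FJ08}.

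\section{Preliminaries}

\subsection{Specialization}\label{ssec:spec}

Let $\mathbf U$ be a finite tuple of indeterminates, $\mathcal E/k(\mathbf U)$ a finite separable extension, and $\widehat{\mathcal E}/k(\mathbf U)$ a finite Galois extension containing it. Set $\Gamma=\Gal(\widehat{\mathcal E}/k(\mathbf U))$ and $\Delta=\Gal(\widehat{\mathcal E}/\mathcal E)$. As $k$ is Hilbertian, $\widehat{\mathcal E}$ specializes to a Galois extension of $k$ with group $\Gamma$ \cite[Lemma 16.1.1]{FJ08}. The fixed field $L$ of $\Delta$ in this extension satisfies
$$[L:k]=[\mathcal E:k(\mathbf U)],\qquad \Aut(L/k)\cong N_\Gamma(\Delta)/\Delta\cong\Aut(\mathcal E/k(\mathbf U)).$$
If $\mathcal E\not\subseteq\overline{k}(\mathbf U)$, infinitely many fields $L$ arise. Indeed, given a finite Galois extension $k'/k$, we may take $\widehat{\mathcal E}\supseteq k'$, and then $[Lk':k']=[\mathcal Ek':k'(\mathbf U)]>1$.

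The next statement extends \cite[Proposition 2.2]{LP18}, which is the case $K=k$.

\begin{proposition}\label{prop:spec}
Let $K/k$ and $E/K(T)$ be finite separable extensions with $E\not\subseteq\overline{k}(T)$. Then there are infinitely many separable extensions $L/k$ of degree $[K:k][E:K(T)]$ with $\Aut(L/k)\cong\Aut(E/K(T))$.
\end{proposition}

\begin{proof}
Let $K'$ be the algebraic closure of $K$ in $E$. Then $E/K'$ is regular and $E\neq K'(T)$. Choose a basis $\omega_1=1,\omega_2,\dots,\omega_a$ of $K/k$ and indeterminates $\mathbf U=(U_1,\dots,U_a)$, and identify $T$ with $\sum_i\omega_iU_i$. The field $\mathcal E=E(U_2,\dots,U_a)$ is separable of degree $a[E:K(T)]$ over $k(\mathbf U)$. It suffices to show that $\Aut(\mathcal E/k(\mathbf U))\cong\Aut(E/K(T))$.

Let $\sigma\in\Aut(\mathcal E/k(\mathbf U))$ and $T'=\sigma(T)$. Note that $\sigma(K')=K'$. Suppose that $\sigma$ is not the identity on $K$. Then $T'-T$ is a non-zero $K'$-linear form in $U_2,\dots,U_a$. Hence $T'$ is transcendental over $E$, and $\mathcal E$ is purely transcendental over $E(T')$. As $E/K'$ is regular, $K'(T')$ is algebraically closed in $\mathcal E$. Applying $\sigma^{-1}$, we get $E=K'(T)$, a contradiction.

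Thus $\sigma$ fixes $K(\mathbf U)$ pointwise. It preserves $E$, which is the algebraic closure of $K(T)$ in $\mathcal E$, and it is determined by its restriction to $E$. Conversely, each element of $\Aut(E/K(T))$ extends to an automorphism of $\mathcal E$ fixing $U_2,\dots,U_a$.
\end{proof}

\subsection{Two reductions}\label{ssec:red}

A Hilbertian field has separable extensions of every degree. By Proposition \ref{prop:spec}, the set $I(k,G)$ therefore contains all positive integers if $G$ is regular over $k$. This applies to abelian groups \cite[Proposition 16.3.5]{FJ08}. So we assume that {\it $G$ is not abelian}. In particular, $d\geq2$ and $|G|\geq6$.

Moreover, $I(k,G)$ depends only on $G$ and the absolute Galois group of $k$, and the perfect closure of $k$ is Hilbertian \cite[\S12.3]{FJ08}. So we also assume that {\it $k$ is perfect}.

\subsection{A family of hyperelliptic curves}\label{ssec:family}

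Let $\kappa$ be a perfect field, $g\geq2$ an integer, and $a_0,\dots,a_g$ distinct elements of $\kappa$. Set $h(x)=\prod_i(x-a_i)$. Let $\cY\to\Aa^1$ be the family of double covers of the projective $x$-line given by
\begin{equation}\label{eq:family}
u^2-h(x)u+s=0,
\end{equation}
where $s$ is the coordinate on $\Aa^1$. In the chart $z=1/x$, $w=u/x^{g+1}$, the equation reads $w^2-z^{g+1}h(1/z)w+sz^{2g+2}=0$. The family is projective and flat, with geometrically connected fibers of arithmetic genus $g$. The double cover splits above $z=0$. Denote the section $z=w=0$ by $\infty$ and the involution $u\mapsto h(x)-u$ by $\iota$.

The fiber $Y_0$ at $s=0$ consists of two projective lines, which cross transversally at the points $(a_i,0)$. A singular point of a fiber with $s\neq0$ satisfies $2u=h(x)$, $s=u^2$, and $h'(x)=0$. Since $h$ is separable, this is impossible in characteristic $2$, and it leaves at most $g$ values of $s$ otherwise. Hence, if $B\subseteq\Aa^1$ is the open set over which $\cY$ is smooth, then
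\begin{equation}\label{eq:bad}
\Pp^1\setminus B \text{ has at most } g+2 \text{ geometric points.}
\end{equation}

Set
$$D=|G|^{2g},\qquad N=(g+2)D.$$
Consider the functor which attaches to a $B$-scheme $V$ the set of isomorphism classes of \'etale $G$-torsors over $\cY_V$ with a trivialization along $\infty$. It is represented by a separated \'etale $B$-scheme $H$ of finite type.\footnote{This is standard. The stack of $G$-torsors is algebraic and locally of finite presentation \cite[Theorem 1.1]{Ols06}, and trivialized torsors have no automorphisms, so $H$ is an algebraic space. It is \'etale because \'etale covers deform uniquely. It is separated because an isomorphism between finite \'etale covers of a normal scheme extends from a dense open set. Hence it is a scheme \cite[II.6.17]{Knu71}. Its fibers have bounded cardinality, so it is of finite type.} The geometric fiber of $H$ at $b$ is $\Hom(\pi_1(\cY_b,\infty),G)$. It has at most $D$ elements, as this fundamental group is topologically generated by $2g$ elements \cite[Expos\'e X]{SGA1}. In characteristic $0$, its cardinality does not depend on $b$, so $H\to B$ is finite. The schemes $\cY$, $B$, and $H$ are defined in the same way over a discrete valuation ring, if the $a_i$ have distinct residues, and they commute with base change.

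\subsection{A geometric result}

Parts (1) and (2) of Theorem \ref{thm} both rest on the following proposition.

\begin{proposition}\label{prop:curve}
Let $\gamma_1,\dots,\gamma_g$ generate $G$. There are a smooth geometrically connected curve $C$ over $\kappa$, an \'etale morphism $C\to B$ of degree at most $D$, and an \'etale $G$-torsor $\cX\to\cY_C$ with the following properties.

\smallskip\noindent
{\rm (a)} The field $\kappa(C)$ embeds into $\kappa((s))$ over $\kappa(s)$.

\smallskip\noindent
{\rm (b)} The geometric fibers of $\cX\to C$ are connected. If no automorphism of $G$ inverts all the $\gamma_i$, then $\iota$ lifts to none of these fibers.

\smallskip\noindent
{\rm (c)} The smooth completion $\overline C$ of $C$ has genus at most $N/2$, and $\overline C\setminus C$ has at most $2N$ geometric points.
\end{proposition}

\begin{proof}
Set $\gamma_0=1$. Take the trivial $G$-torsor on each of the two lines of $Y_0$, and glue the two torsors above $(a_i,0)$ by means of $\gamma_i$. This gives an \'etale $G$-torsor $X_0\to Y_0$, defined over $\kappa$ and trivialized at $\infty$. By Grothendieck's existence theorem \cite[X.2.1]{SGA1}, it lifts to an \'etale $G$-torsor over $\cY_{\kappa[[s]]}$, and the trivialization lifts by Hensel's lemma. The generic fiber is a $\kappa((s))$-point of $H$. Let $C$ be the connected component of $H$ containing this point, and $\cX$ the universal torsor over $\cY_C$. Then (a) holds. As $\kappa$ is algebraically closed in $\kappa((s))$, the curve $C$ is geometrically connected.

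We turn to (b). The geometric fundamental group of $Y_0$ is free profinite on loops $e_1,\dots,e_g$, where $e_i$ passes through the nodes $(a_i,0)$ and $(a_0,0)$. The torsor $X_0$ corresponds to $e_i\mapsto\gamma_i$, so it is geometrically connected. The involution $\iota$ exchanges the two lines and fixes the nodes. Up to an inner automorphism, it thus acts by $e_i\mapsto e_i^{-1}$. Hence the number of geometric connected components of $X_0\times_{Y_0}\iota^*X_0$ is the index in $G\times G$ of the subgroup generated by the $(\gamma_i,\gamma_i^{-1})$. This subgroup surjects onto both factors, so its index is less than $|G|$ unless it is the graph of an automorphism.

In a proper flat family with geometrically reduced fibers, the number of geometric connected components is locally constant \cite[X.1.2]{SGA1}. Apply this first over $\kappa[[s]]$ and then over $C$. We find that every geometric fiber $X\to Y$ of $\cX\to\cY_C$ is connected and that, under the assumption in (b), $X\times_Y\iota^*X$ has fewer than $|G|$ components. If $\iota$ lifted to $X$, this product would be isomorphic to $X\times_YX$, which has $|G|$ components. This proves (b).

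If $\kappa$ has characteristic $0$, then $C\to B$ is finite \'etale, and (c) follows from \eqref{eq:bad} and the Riemann--Hurwitz formula.

Suppose now that $\kappa$ has positive characteristic. Then $C\to B$ need not be finite, and $\overline C\to\Pp^1$ may be wildly ramified. We control both by comparison with characteristic $0$. To prove (c), we may assume that $\kappa$ is algebraically closed. Let $W$ be its ring of Witt vectors. Lift the $a_i$ to $W$, and form $B_W$ and $H_W$ as in \S\ref{ssec:family}.

The generic fiber of $H_W$ is a finite \'etale cover of the generic fiber of $B_W$, of degree at most $D$. Let $\cH$ be the normalization of $\Pp^1_W$ in this cover. By Zariski's main theorem, $H_W$ is an open subscheme of $\cH$. Let $\cV\to\cH$ be the minimal desingularization; see \cite[Chapters 8 and 9]{Liu02} for this and for intersection theory on $\cV$. Since $H_W$ is regular, it is also an open subscheme of $\cV$.

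The morphism $\pi:\cV\to\Pp^1_W$ between regular schemes is a generically \'etale local complete intersection. Its Jacobian determinant defines an effective divisor $R$ on $\cV$. The support of $R$ is the locus where $\pi$ is not \'etale, and
$$\omega_{\cV/W}\cong\pi^*\omega_{\Pp^1_W/W}\otimes\mathcal O_{\cV}(R).$$

\begin{lemma}\label{lem:nef}
Every irreducible component $Z$ of the special fiber of $\cV$, with its reduced structure, satisfies $2p_a(Z)\leq N$ if it dominates $\Pp^1_\kappa$, and $0\leq R\cdot Z\leq N$ in all cases.
\end{lemma}

\begin{proof}
Let $\delta_Z$ be the degree of $Z\to\Pp^1_\kappa$, with $\delta_Z=0$ if this map is constant. The adjunction formula gives
$$R\cdot Z=2p_a(Z)-2-Z^2+2\delta_Z.$$
If $\delta_Z\geq1$, then $Z^2\leq0$ yields $R\cdot Z\geq2p_a(Z)\geq0$. If $\delta_Z=0$, then $Z$ is contracted in $\cH$, because $\cH$ is finite over $\Pp^1_W$. Thus $Z^2\leq-1$, and minimality excludes the case $p_a(Z)=0$, $Z^2=-1$. Again $R\cdot Z\geq0$.

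The sum of the numbers $R\cdot Z$, weighted by the multiplicities of the components, is the degree of $R$ on the generic fiber. That fiber has characteristic $0$, so this degree is at most $(g+2)D=N$ by \eqref{eq:bad}. All terms being non-negative, each of them is at most $N$.
\end{proof}

From now on, let $Z$ be the closure of $C$ in $\cV$.

\begin{lemma}\label{lem:purity}
If a closed point $P$ of $Z$ lies outside $R$ and $\pi(P)\in B_W$, then $P\in C$.
\end{lemma}

\begin{proof}
As $\pi$ is \'etale at $P$, the special fiber of $\cV$ is smooth at $P$, and so coincides with $Z$ near $P$. The set $Z\setminus C$ is finite, and $H_W$ contains the whole generic fiber of $\pi^{-1}(B_W)$. Hence $P$ has an open neighborhood $V\subseteq\pi^{-1}(B_W)$ with $V\setminus\{P\}\subseteq H_W$. The scheme $\cY_V$ is regular, and its fiber at $P$ has codimension $2$. By the purity theorem \cite[X.3.3]{SGA1}, the universal torsor over $\cY_{V\setminus\{P\}}$ extends to $\cY_V$, and so does its trivialization along $\infty$. We get a morphism $V\to H_W\subseteq\cV$. It agrees with the inclusion on $V\setminus\{P\}$, hence on $V$. Thus $P\in H_W\cap Z=C$.
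\end{proof}

The curve $\overline C$ is the normalization of $Z$, so its genus is at most $N/2$ by Lemma \ref{lem:nef}. As $\pi$ is \'etale along $C$, the divisor $R$ does not contain $Z$. Therefore at most $R\cdot Z\leq N$ points of $\overline C$ map into $R$. By Lemma \ref{lem:purity}, all other points of $\overline C\setminus C$ lie above $\Pp^1\setminus B$, and there are at most $N$ of these by \eqref{eq:bad}. This proves (c).
\end{proof}

\subsection{A result on simple groups}

The next proposition is needed only for part (3) of Theorem \ref{thm}.

\begin{proposition}\label{prop:simple}
Let $S$ be a non-abelian finite simple group and $A=\Aut(S)$. Then $A$ is regular over a number field of degree at most $|A|$.
\end{proposition}

\begin{proof}
We first recall a classical count; see \cite[Chapter I]{MM99}. Let $y_1,\dots,y_r$ generate $A$, and let $\Sigma_i$ be the set of conjugates of powers of $y_i$. Fix $r+1$ points of $\Pp^1(\Qq)$. Consider the connected $A$-covers of $\Pp^1_{\overline{\Qq}}$ which are unramified outside these points, and whose inertia groups at the $i$-th point lie in $\Sigma_i$ for $i\leq r$. The absolute Galois group of $\Qq$ permutes them. As $A$ has trivial center, the Riemann existence theorem shows that their number is positive and at most $|\Sigma_1|\cdots|\Sigma_r|/|A|$, and each of them is defined over its field of moduli. So it suffices to find generators with
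\begin{equation}\label{eq:count}
|\Sigma_1|\cdots|\Sigma_r|\leq|A|^2.
\end{equation}

This is clear if $A$ has two generators. By a theorem of Dalla Volta and Lucchini \cite{DVL95}, that is the case whenever $\Out(S)$ can be generated by two elements. By the known structure of $\Out(S)$ \cite[Theorem 2.5.12]{GLS98}, the only groups left\footnote{Outside the untwisted types $A_n$ ($n\geq2$), $D_n$, and $E_6$, the group $\Out(S)$ is metacyclic. For $D_4$, it is the product of $S_3$ or $S_4$ with a cyclic group, which has two generators. In the other cases, two generators suffice if the group of outer diagonal automorphisms or the group of field automorphisms has odd order.} are ${\rm PSL}_n(q)$ with $n\geq4$ even, and ${\rm P}\Omega^+_{2n}(q)$ with $n\geq5$, where $q$ is an odd square in both cases.

For these groups, let $\varphi$ generate the field automorphisms. We shall find $y_1,y_2\in A$ such that
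\begin{equation}\label{eq:two}
A=\langle S,\varphi,y_1,y_2\rangle,\qquad \langle y_1,y_2\rangle\cap S\neq1,\qquad|\Sigma_1||\Sigma_2|\leq|A|.
\end{equation}
This is enough. Indeed, Burness, Guralnick, and Harper \cite{BGH21} proved that, in a finite group whose proper quotients are all cyclic, every non-trivial element belongs to a generating pair. Applied to $\langle S,\varphi\rangle$ and a non-trivial element of $\langle y_1,y_2\rangle\cap S$, this gives $y_3$ with $A=\langle y_1,y_2,y_3\rangle$, and \eqref{eq:count} holds. Below, $\lambda$ generates $\Ff_q^*$, and we use the description of $A$ in \cite[Chapter 2]{KL90}.

For $S={\rm PSL}_n(q)$, let $y_1$ be the image of ${\rm diag}(\lambda,1,\dots,1)$. Let $y_2$ be the involution $X\mapsto J\,{}^tX^{-1}J^{-1}$, where $J$ is the alternating matrix made of standard $2\times2$ diagonal blocks. The first condition in \eqref{eq:two} holds, as $y_1$ generates the diagonal automorphisms modulo $S$ and $y_2$ is a graph automorphism. The second holds as $y_1y_2y_1y_2$ is the image of ${\rm diag}(\lambda,\lambda^{-1},1,\dots,1)$. Each element of $\Sigma_1$ comes from a matrix $X$ with ${\rm rank}(X-1)\leq1$, and each non-trivial element of $\Sigma_2$ from an invertible alternating matrix. Hence
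$$|\Sigma_1||\Sigma_2|\leq q^{2n}q^{n(n-1)/2}\leq q^{n^2-2}\leq|A|.$$

For $S={\rm P}\Omega^+_{2n}(q)$, the group $A$ is the projective group of semisimilarities. Fix a hyperbolic basis $e_1,f_1,\dots,e_n,f_n$. Let $y_1$ multiply every $e_i$ by $\lambda$ and fix every $f_i$, and let $y_2$ be the reflection exchanging $e_1$ and $f_1$. The similarity $y_1$ has multiplier $\lambda$, and the reflections $y_2$ and $y_1y_2y_1^{-1}$ have different spinor norms. This gives the first condition in \eqref{eq:two}. The commutator of $y_1$ and $y_2$ is an isometry with eigenvalues $\lambda,\lambda^{-1},1,\dots,1$, so its square gives a non-trivial element of $S$. An element of $\Sigma_1$ is determined by a scalar and an ordered pair of maximal totally singular subspaces. As $q\geq9$, the number of such subspaces is $\prod_{i=0}^{n-1}(q^i+1)\leq3q^{n(n-1)/2}$. Hence
$$|\Sigma_1||\Sigma_2|\leq q^{n^2-n+2}q^{2n}\leq q^{2n^2-n-1}\leq|A|.$$
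Thus \eqref{eq:two} holds in both cases.
\end{proof}

\section{Proof of Theorem \ref{thm}}

\subsection{Proof of part (1)}

The field $k$ is infinite, so we may apply Proposition \ref{prop:curve} with $\kappa=k$ and $g=d$. The surface $\cX$ is smooth and geometrically connected, hence geometrically irreducible. By \eqref{eq:family}, the first chart of the surface $\cY$ is the plane $\Aa^2$ with coordinates $x,u$, on which $s=u(h(x)-u)$. The preimage of this chart in $\cX$ is \'etale over $\Aa^2$. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou83}, there is a line $x=\alpha u+\beta$, with $\alpha\in k^*$ and $\beta\in k$, whose preimage in $\cX$ is a smooth geometrically irreducible curve. Let $E$ be the function field of this curve and $F=E^G$. Then $E/k$ is regular, $E/F$ is Galois with group $G$, and
$$F=k(C)\otimes_{k(s)}k(u),\qquad s=u\,(h(\alpha u+\beta)-u).$$

Here $s$ is a polynomial of degree $d+2$ in $u$ which vanishes at $0$. By Proposition \ref{prop:curve}(a), the field $F$ embeds into $k((u))$, so it has a place $P$ of degree $1$. By Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti09} and Proposition \ref{prop:curve}(c), the genus $g_F$ of $F$ is at most $(d+2)N/2+(d+1)(D-1)$. Hence
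$$2g_F+1\leq(d+3)^2|G|^{2d}.$$

If $E$ has genus $0$, then $F$ is a rational function field. In that case, $G$ is regular over $k$, and we are done by \S\ref{ssec:red}. Otherwise, the group $\Gamma$ of $k$-automorphisms of $E$ which permute the places above $P$ is finite. We now choose a function which is fixed only by $G$; Bragg \cite{Bra23} uses pencils for the same purpose.

Let $m\geq(d+3)^2|G|^{2d}$. The divisor $mP$ is very ample, so the Riemann--Roch space $\mathcal L(mP)$ generates $F$ over $k$. Therefore each of the following is a proper subspace of $\mathcal L(mP)$: the space $\mathcal L((m-1)P)$, the space of functions with zero differential, and, for each $\sigma\in\Gamma\setminus G$, the space of functions fixed by $\sigma$. As $k$ is infinite, some $f\in\mathcal L(mP)$ lies in none of them. Then $F/k(f)$ is separable of degree $m$. An automorphism of $E/k(f)$ permutes the poles of $f$, so it lies in $\Gamma$, and hence in $G$. Thus $\Aut(E/k(f))=G$, and Proposition \ref{prop:spec} gives $m\in I(k,G)$. \qed

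\subsection{Proof of part (2)}

Write $m=2a$, so that $p^a\geq|G|^{7d}$. There is a separable extension $K/k$ of degree $a$ which contains a finite field $\Ff_q$ with $q\geq p^a$. Indeed, if $k\cap\overline{\Ff}_p$ is finite, adjoin to $k$ the extension of degree $a$ of this finite field. If it is infinite, any separable extension of degree $a$ will do.

Choose generators $\gamma_1,\dots,\gamma_d$ of $G$ with $\gamma_1\gamma_2\neq\gamma_2\gamma_1$, and set $\gamma_{d+1}=\gamma_1\gamma_2$. No automorphism of $G$ inverts $\gamma_1$, $\gamma_2$, and $\gamma_{d+1}$. Apply Proposition \ref{prop:curve} with $\kappa=\Ff_q$ and $g=d+1$, which is possible as $q>g$. Since $d\geq2$ and $|G|\geq6$, we have
$$N+2\leq(d+4)|G|^{2d+2}\leq|G|^{3d+1}\leq\sqrt q.$$
The Weil bound and Proposition \ref{prop:curve}(c) then give
$$|C(\Ff_q)|\geq q+1-N\sqrt q-2N>0.$$

Let $X\to Y$ be the fiber of $\cX\to\cY_C$ at a point of $C(\Ff_q)$. The curve $X$ is smooth and geometrically connected, and $K(X)/K(x)$ is separable of degree $2|G|$. Its automorphism group contains $G$ with index at most $2$, hence as a normal subgroup. An element outside $G$ would induce $\iota$ on $K(Y)$, contrary to Proposition \ref{prop:curve}(b). So $\Aut(K(X)/K(x))=G$, and Proposition \ref{prop:spec} gives $2a\in I(k,G)$.

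Finally, $d\leq\log_2|G|$, so the least admissible $m$ is at most $14(\log_2|G|)^2+2\leq16(\log_2|G|)^2$. \qed

\subsection{Proof of part (3)}

The main step is the following statement.

\begin{proposition}\label{prop:nf}
Every number field $F$ has an extension of degree at most $|G|\prod_S|\Out(S)|^2$ over which $G$ is a Galois group. Here $S$ runs over the same set as in Theorem \ref{thm}.
\end{proposition}

\begin{proof}
We bound the degree needed to add one chief factor. In the two lemmas below, $K$ is a number field, $\Gamma$ is a finite group, $M$ is a minimal normal subgroup of $\Gamma$, and $L/K$ is a Galois extension with group $\Gamma/M$.

\begin{lemma}\label{lem:ab}
If $M$ is abelian, then $\Gamma$ is a Galois group over an extension of $K$ of degree at most $|M|$.
\end{lemma}

\begin{proof}
Write $M\cong\Ff_\ell^r$ with $\ell$ prime. View $M$ as a Galois module through $\Gal(L/K)$, and set $M'=\Hom(M,\mu_\ell)$ and $L'=L(\mu_\ell)$. Let $\xi\in H^2(K,M)$ be the inflation of the class of the extension $\Gamma$.

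It suffices to kill $\xi$ in an extension $K'/K$ of degree at most $\ell^r$ which is linearly disjoint from $L$. Indeed, the surjection from the absolute Galois group of $K'$ onto $\Gamma/M$ then lifts to $\Gamma$, and the image $\Gamma_0$ of the lift satisfies $\Gamma=M\Gamma_0$. Split embedding problems with abelian kernel have proper solutions over Hilbertian fields \cite[Proposition 16.4.5]{FJ08}. So $M\rtimes\Gamma_0$, and hence its quotient $\Gamma$, is a Galois group over $K'$.

First, we kill $\xi$ locally. Let $j$ be the least integer with $\ell^j>r$. Then $j\leq r$, and $j\leq r-1$ if $r\geq3$. There are only finitely many places $v$ with $\xi_v\neq0$, and they can be real only if $\ell=2$. By weak approximation and Krasner's lemma, there is an extension $K_1/K$ of degree $\ell^j$ in which the finite ones are inert and the real ones become totally complex. We also require one further prime, which splits completely in $L'$, to be inert in $K_1$. This makes $K_1$ linearly disjoint from $L'$.

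Let $v$ be a finite place with $\xi_v\neq0$. By local Tate duality, the restriction $H^2(K_v,M)\to H^2(K_{1,v},M)$ is dual to the norm $H^0(K_{1,v},M')\to H^0(K_v,M')$. If $\sigma$ generates $\Gal(K_{1,v}/K_v)$, this norm is
$$1+\sigma+\dots+\sigma^{\ell^j-1}=(\sigma-1)^{\ell^j-1}.$$
It vanishes, since $\sigma-1$ is nilpotent on a space of dimension at most $r\leq\ell^j-1$. Hence the restriction of $\xi$ to $K_1$ lies in the group $\Sha^2(K_1,M)$ of everywhere locally trivial classes.

By Poitou--Tate duality \cite[(8.6.7)]{NSW08}, this group is dual to $\Sha^1(K_1,M')$, functorially in $M$. By the Chebotarev density theorem, a locally trivial class of degree $1$ is inflated from the group of any finite Galois extension that splits the module, and it vanishes on the cyclic subgroups of that group. If $r\leq2$, the image of Galois in ${\rm GL}(M')$ has cyclic Sylow $\ell$-subgroups. Then $\Sha^1(K_1,M')=0$, and we take $K'=K_1$.

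If $r\geq3$, let $K'/K_1$ be an extension of degree $\ell$ which is linearly disjoint from $L'K_1$. Every class in $\Sha^1(K',M')$ is inflated from $\Gal(L'K'/K')=\Gal(L'K_1/K_1)$. It is therefore the restriction of a class over $K_1$, and its corestriction is $\ell$ times that class, namely $0$. By Shapiro's lemma and functoriality, corestriction on $\Sha^1$ is dual to the restriction $\Sha^2(K_1,M)\to\Sha^2(K',M)$. So the latter map is zero. Thus $K'$ kills $\xi$, and $[K':K]=\ell^{j+1}\leq\ell^r$.
\end{proof}

\begin{lemma}\label{lem:nonab}
If $M\cong S^n$ with $S$ non-abelian simple, and if $A=\Aut(S)$ is regular over $K$, then $\Gamma$ is a Galois group over an extension of $K$ of degree $|\Out(S)|^n$.
\end{lemma}

\begin{proof}
Take $n$ copies $E_i/K(T_i)$ of one regular realization of $A$. Let $\mathcal E$ be the fraction field of the domain $L\otimes_KE_1\otimes_K\dots\otimes_KE_n$. The group $\Gal(L/K)\times(A\wr S_n)$ acts faithfully on $\mathcal E$. As $M$ has trivial center and $\Aut(M)=A\wr S_n$, projection and conjugation embed $\Gamma$ into this group. So $\mathcal E/\mathcal E^\Gamma$ is Galois with group $\Gamma$.

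The group $\Gamma$ acts on $L(T_1,\dots,T_n)$ through $\Gamma/M$, which acts faithfully on $L$ and permutes the $T_i$. By Galois descent, the $L$-span of the $T_i$ has an invariant basis $\mathbf U=(U_1,\dots,U_n)$. Hence $L(T_1,\dots,T_n)^\Gamma=K(\mathbf U)$, and
$$[\mathcal E^\Gamma:K(\mathbf U)]=\frac{|A|^n\,|\Gamma/M|}{|\Gamma|}=|\Out(S)|^n.$$
It remains to specialize $\mathbf U$ as in \S\ref{ssec:spec}, preserving the group of the Galois closure of $\mathcal E/K(\mathbf U)$.
\end{proof}

By Proposition \ref{prop:simple}, the field $F$ has an extension of degree at most $\prod_S|S||\Out(S)|$ over which all the groups $\Aut(S)$ are regular. They remain so over every larger field. Starting from this extension and the trivial quotient of $G$, apply Lemmas \ref{lem:ab} and \ref{lem:nonab} along a chief series of $G$. Let $n_S\geq1$ be the multiplicity of $S$ as a composition factor of $G$, and $b$ the product of the orders of the abelian chief factors. We obtain $G$ as a Galois group over an extension of $F$ of degree at most
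$$b\prod_S|S|\,|\Out(S)|^{n_S+1}\leq b\prod_S|S|^{n_S}|\Out(S)|^2=|G|\prod_S|\Out(S)|^2,$$
where we used $|\Out(S)|\leq|S|$.
\end{proof}

Now let $F=k\cap\overline{\Qq}$. Take $K/F$ as in Proposition \ref{prop:nf}, and a Galois extension $L/K$ with group $G$. As in \cite{LP18}, we add a non-normal cubic. Let $x$ be a root of $X^3-3X-T$ and $E=L(x)$. This polynomial has group $S_3$ over $L(T)$, so $x$ is its only root in $E$. Hence $\Aut(E/K(T))\cong G$, while $[E:K(T)]=3|G|$. Proposition \ref{prop:spec}, applied over $F$, gives $3[K:F]\in I(F,G)$. The absolute Galois group of $k$ surjects onto that of $F$. Taking the compositum with $k$ therefore preserves degrees, automorphism groups, and distinctness. Thus $3[K:F]\in I(k,G)$.

Finally, the classification gives $|\Out(S)|=O(\log|S|)$. Given $\varepsilon>0$, we then have $|\Out(S)|^2\leq|S|^\varepsilon$ for all but finitely many simple groups $S$. Each $S$ appears only once in the product, and $\prod_S|S|\leq|G|$. So $3\prod_S|\Out(S)|^2\leq c(\varepsilon)|G|^\varepsilon$, which completes the proof of Theorem \ref{thm}. \qed

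\begin{thebibliography}{NSW08}

\bibitem[BGH21]{BGH21} T. C. Burness, R. M. Guralnick, and S. Harper, {\it The spread of a finite group}, Ann. of Math. {\bf 193} (2021).

\bibitem[Bra23]{Bra23} D. Bragg, {\it Automorphism groups of curves over arbitrary fields}, arXiv:2304.02778.

\bibitem[DL21]{DL21} B. Deschamps and F. Legrand, {\it \`A propos d'une version faible du probl\`eme inverse de Galois}, Acta Arith. {\bf 197} (2021).

\bibitem[DVL95]{DVL95} F. Dalla Volta and A. Lucchini, {\it Generation of almost simple groups}, J. Algebra {\bf 178} (1995).

\bibitem[Ent24]{Ent24} A. Entin, {\it Automorphism groups of finite extensions of fields and the minimal ramification problem}, arXiv:2408.12441.

\bibitem[FJ08]{FJ08} M. D. Fried and M. Jarden, {\it Field arithmetic}, third edition, Springer, 2008.

\bibitem[FK78]{FK78} E. Fried and J. Koll\'ar, {\it Automorphism groups of algebraic number fields}, Math. Z. {\bf 163} (1978).

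\bibitem[FLP19]{FLP19} A. Fehm, F. Legrand, and E. Paran, {\it Embedding problems for automorphism groups of field extensions}, Bull. Lond. Math. Soc. {\bf 51} (2019).

\bibitem[Fri80]{Fri80} M. Fried, {\it A note on automorphism groups of algebraic number fields}, Proc. Amer. Math. Soc. {\bf 80} (1980).

\bibitem[FV91]{FV91} M. D. Fried and H. V\"olklein, {\it The inverse Galois problem and rational points on moduli spaces}, Math. Ann. {\bf 290} (1991).

\bibitem[GLS98]{GLS98} D. Gorenstein, R. Lyons, and R. Solomon, {\it The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem[Har87]{Har87} D. Harbater, {\it Galois coverings of the arithmetic line}, in Lecture Notes in Math. {\bf 1240}, Springer, 1987.

\bibitem[Jou83]{Jou83} J.-P. Jouanolou, {\it Th\'eor\`emes de Bertini et applications}, Birkh\"auser, 1983.

\bibitem[KL90]{KL90} P. Kleidman and M. Liebeck, {\it The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

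\bibitem[Knu71]{Knu71} D. Knutson, {\it Algebraic spaces}, Lecture Notes in Math. {\bf 203}, Springer, 1971.

\bibitem[KV25]{KV25} M. Krithika and P. Vanchinathan, {\it Inflated $G$-extensions for algebraic number fields}, arXiv:2503.23946.

\bibitem[Liu02]{Liu02} Q. Liu, {\it Algebraic geometry and arithmetic curves}, Oxford Univ. Press, 2002.

\bibitem[LP18]{LP18} F. Legrand and E. Paran, {\it Automorphism groups over Hilbertian fields}, J. Algebra {\bf 503} (2018); arXiv:1705.02606.

\bibitem[MM99]{MM99} G. Malle and B. H. Matzat, {\it Inverse Galois theory}, Springer, 1999.

\bibitem[NSW08]{NSW08} J. Neukirch, A. Schmidt, and K. Wingberg, {\it Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Ols06]{Ols06} M. Olsson, {\it Hom-stacks and restriction of scalars}, Duke Math. J. {\bf 134} (2006).

\bibitem[SGA1]{SGA1} A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224}, Springer, 1971.

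\bibitem[Sti09]{Sti09} H. Stichtenoth, {\it Algebraic function fields and codes}, second edition, Springer, 2009.

\bibitem[Tak80]{Tak80} T. Takahashi, {\it On automorphism groups of global fields}, S\=ugaku {\bf 32} (1980).

\end{thebibliography}

\end{document}
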